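# $\mathcal N=2^*$ Flows for General Brane Distributions and the IIB Dilaton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct IIB supergravity duals of large $N$, $\mathcal N=2^*$ Yang-Mills theory for all compactly supported eigenvalue distributions that obey one linear inequality. No rotational symmetry is assumed. The ten-dimensional fields are given explicitly by a single potential, whose Legendre transform solves a real Monge-Ampère equation. We prove that this potential exists and is unique exactly when the inequality holds. For smooth distributions, the inequality says that the one-loop matrix of gauge couplings is non-negative. The backgrounds are smooth away from the branes and asymptotic to $AdS_5\times S^5$, and their dilaton reproduces the one-loop coupling on the probe moduli space. For uniform ellipses and Wigner semicircles we give the solution in closed form. The physical Pilch-Warner flows are the rotationally symmetric members of that family.

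## 1. Introduction

A mass for the adjoint hypermultiplet deforms $\mathcal N=4$ Yang-Mills theory to the $\mathcal N=2^*$ theory. Pilch and Warner [1] lifted a one-parameter family of five-dimensional flows dual to this theory to IIB supergravity, and used it to test a conjectured formula for the dilaton. That formula now follows from the consistency of the $S^5$ truncation [2]. The flow has also been extended to $S^4$ [3], where it was recently solved analytically [4].

A Coulomb vacuum at large $N$, however, is labelled by a whole distribution of eigenvalues, and the flows of [1] describe only one curve in this space [5,6]. Buchel, Peet and Polchinski [5] showed that one-loop field theory predicts the dilaton on a two-dimensional plane in any vacuum, and proposed looking for the corresponding geometries. The furthest progress known to us is [7]. There the rotationally symmetric problem was reduced to a non-linear partial differential equation, which was solved perturbatively and in special cases (see also [8]).

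Here we solve the problem without rotational symmetry or perturbation theory. Write the transverse coordinates as $(y,\vec u)\in\mathbb R^2\times\mathbb R^4$, and put $r=|\vec u|^2/4$ and $R^2=|y|^2+|\vec u|^2$. Subscripts on potentials denote derivatives. Our backgrounds are determined by a function $F(y,r)$ that satisfies

$$rF_{rr}+\mathcal D=1,\qquad \mathcal D\equiv F_{11}F_{22}-F_{12}^2 . \tag{1.1}$$

The warp function and the dilaton/axion are

$$h=-F_{rr}=\frac{\mathcal D-1}{r},\qquad \tau=\frac{F_{12}+i\sqrt{\mathcal D}}{F_{11}} . \tag{1.2}$$

We call $F$ a *flow potential* if it has three properties. It is continuous for $r\ge0$. Outside a compact subset $S$ of the plane $r=0$, it is a smooth solution of (1.1) with $h>0$ and $F_{ij}$ positive definite. Finally, for some $\beta>0$,

$$F-\tfrac12|y|^2-\beta\log(1+R^2)\quad\text{is bounded}. \tag{1.3}$$

Let $\mu$ be a positive, compactly supported measure of mass $4\pi\beta$ in the plane $a=a_1+ia_2$, and define

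$$U(a)=\tfrac12{\rm Re}\,a^2-\frac1{2\pi}\int\log|a-a'|\,d\mu(a'),\qquad f(y)=\max_{a_1}\,[\,a_1y_1-U(a_1-iy_2)\,]. \tag{1.4}$$

We call $\mu$ *admissible* if $U$ is finite, continuous and convex in $a_1$, that is, $U_{11}\ge0$.

**Theorem.**

(i) For each admissible $\mu$ there is exactly one flow potential with $F(y,0)=f(y)$. Up to an additive constant, every flow potential arises in this way.

(ii) The fields (3.6)–(3.8) then solve IIB supergravity with eight supersymmetries. They are smooth outside $S$ and asymptotic to $AdS_5\times S^5$ with $L^4=16\beta$. The metric component $g_{00}$ is bounded near $S$.

(iii) Outside $S$, the moduli space of a D3-brane probe is the plane $r=0$. In the coordinate $a=f_1-iy_2$ its metric is ${\rm Im}\,\tau\,|da|^2$, where

$$\tau(a)=i+\frac{i}{2\pi}\int\frac{d\mu(a')}{(a-a')^2}. \tag{1.5}$$

The local solution comes from the wrapped M5-brane geometries of Fayyazuddin and Smith [9], as Witten's elliptic model [10] suggests. Equations like (1.1) also govern brane webs, for which Lunin argued existence perturbatively [11]. We can go further because a Legendre transform turns (1.1) into $\det D^2\Phi=1/r$. This equation has been studied in toric geometry [12], with regular boundary data.

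Section 2 describes the admissible distributions. In section 3 we derive the ten-dimensional fields, and in section 4 we obtain the closed-form flows. One of these serves as a barrier in section 5, where the general solution is constructed. The regularity estimates are in an appendix.

## 2. The Coulomb branch at large $N$

We set $2\pi\alpha'=1$, and take the hypermultiplet mass to be $m=\frac12$ and the ultraviolet coupling to be $\tau_0=i$. Other values follow by rescaling the brane coordinates and acting with $SL(2,\mathbb R)$.

### 2.1. The admissible distributions

For eigenvalue separations much larger than $m$, the one-loop prepotential of [5] reduces to

$$\mathcal F=\frac i2\sum_k a_{(k)}^2-\frac{im^2}{8\pi}\sum_{k\ne l}\log\,(a_{(k)}-a_{(l)})^2 . \tag{2.1}$$

We identify $\mu$ with $m^2$ times the eigenvalue density, so that $4\pi\beta=m^2N$. Then (1.5) is the one-loop coupling of a probe eigenvalue. Off the support of $\mu$ it can be written as

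$$\tau=2i\,\partial_a^2U=U_{12}+iU_{11}. \tag{2.2}$$

Admissibility therefore includes the enhançon condition ${\rm Im}\,\tau\ge0$ of [13,5].

To interpret it inside the support, take a smooth density $\mu$ and contract $m^2\,{\rm Im}\,\partial_k\partial_l\mathcal F$ with the values of a smooth real function $\xi$. In the continuum limit the result is

$$\int\xi^2d\mu+\frac1{4\pi}\iint{\rm Re}\,\frac{(\xi(a)-\xi(a'))^2}{(a-a')^2}\,d\mu\,d\mu=\int U_{11}\,\xi^2d\mu+\int\frac{k_1^2}{|k|^2}\,|\widehat{\mu\xi}|^2\frac{d^2k}{(2\pi)^2}. \tag{2.3}$$

The equality holds because the principal-value kernel $\frac1{2\pi}{\rm Re}\,a^{-2}$ has Fourier transform $\frac12-k_1^2/|k|^2$.

The last term in (2.3) is non-negative, and it tends to zero when $\xi$ oscillates rapidly in $a_2$. So the form is non-negative exactly when $U_{11}\ge0$ on the support. Elsewhere $U_{11}$ is harmonic and tends to $1$ at infinity, so this is equivalent to admissibility.

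The admissible class is large. Any smooth, compactly supported density becomes admissible when it is sufficiently dilated at fixed mass. Averages of translates of admissible measures are also admissible, which gives multi-cut distributions of the kind envisaged in [8].

### 2.2. The boundary data

Where $U$ is smooth and $U_{11}>0$, the maximum in (1.4) is at $y_1=U_1$. Since $\Delta U=-\mu$, differentiation gives

$$f_1=a_1,\qquad f_{11}=\frac1{U_{11}},\qquad f_{12}=\frac{U_{12}}{U_{11}},\qquad \det f_{ij}=1+\frac{\mu}{U_{11}} . \tag{2.4}$$

For $\mu=0$ this is the classical correspondence between harmonic functions and solutions of $\det f_{ij}=1$. For every admissible $\mu$, the function $f$ has the following properties.

**(a)** *It is convex, and any $C^2$ function touching it from above has Hessian determinant at least $1$ at the contact point.* To see this, mollify $U$ and add $\frac\epsilon2{\rm Re}\,a^2$. The corresponding $f_\epsilon$ has both properties by (2.4), and both survive the locally uniform limit $f_\epsilon\to f$.

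**(b)** *Outside a compact set $S$ it is smooth, with $\det f_{ij}=1$.* The points outside the support of $\mu$ at which $U_{11}>0$ form an open set with compact complement. We define $S$ as the complement of its image under $a\mapsto y=(U_1,-a_2)$.

**(c)** *At infinity, $f=\frac12|y|^2+\beta\log|y|^2+O(1/|y|)$, and each derivative of the remainder gains a power of $1/|y|$.* This follows from the multipole expansion of $U$, since the maximum in (1.4) is at $a_1=y_1+O(1/|y|)$.

## 3. The ten-dimensional solution

We use the following result of [9]. Let $g_{j\bar k}$ be a family of Kähler metrics in two complex dimensions, depending on a point of $\mathbb R^3$. Put $H=\det g_{j\bar k}$ and $J=\frac i2g_{j\bar k}dz^j\wedge d\bar z^k$, and suppose that

$$\nabla_3^2\,g_{j\bar k}+4\,\partial_j\partial_{\bar k}H=0 . \tag{3.1}$$

Then

$$\begin{aligned}ds_{11}^2&=H^{-1/3}\big(dx_{1,3}^2+g_{j\bar k}dz^jd\bar z^k\big)+H^{2/3}ds^2(\mathbb R^3),\\ F_{(4)}&=-*_3d_3J+i(\partial-\bar\partial)H\wedge{\rm vol}_3\end{aligned} \tag{3.2}$$

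solves eleven-dimensional supergravity with eight supersymmetries. Our signature is mostly plus, and our $g_{j\bar k}$ and $F_{(4)}$ are twice those of [9].

Let $r$ be the radius in $\mathbb R^3$, write $z^j=y_j+i\varphi^j$, and choose

$$g_{j\bar k}=\frac{F_{jk}-i\epsilon_{jk}}{r},\qquad H=\frac{\mathcal D-1}{r^2}. \tag{3.3}$$

This metric is Kähler, and it is positive exactly when $F_{ij}>0$ and $\mathcal D>1$. Because $1/r$ is harmonic, the left side of (3.1) equals $r^{-2}\partial_{y_j}\partial_{y_k}(rF_{rr}+\mathcal D)$. It vanishes by (1.1).

Translations of $\varphi^j$ preserve the fields and the form $dz^1\wedge dz^2$, and hence the Killing spinors. We may therefore dualize along this torus without losing supersymmetry.

We need the standard duality rules [14] in the following form. Suppose that $\det\mathcal M=1$, that $D\varphi^i=d\varphi^i+\epsilon_{ij}e_j$, and that

$$\begin{aligned}ds_{11}^2&=ds_9^2+\mathcal A\,\mathcal M_{ij}D\varphi^iD\varphi^j,\\ F_{(4)}&=d\eta\wedge D\varphi^1\wedge D\varphi^2+K_j\wedge D\varphi^j+K_{(4)},\end{aligned}$$

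where $\eta$ is the connection form of the dual circle. The IIB fields in the Einstein frame are then

$$\begin{aligned}ds_{10}^2&=\mathcal A^{1/2}ds_9^2+\mathcal A^{-3/2}\eta^2,&\tau&=(\mathcal M_{12}+i)/\mathcal M_{11},\\ dB_j&=K_j+de_j\wedge\eta,&F_{(5)}&=(1+*)\,K_{(4)}\wedge\eta .\end{aligned} \tag{3.4}$$

Here $B_1$ and $B_2$ are the NS-NS and R-R two-forms, and $dF_{(5)}=dB_1\wedge dB_2$.

### 3.1. The metric and the dilaton

Define

$$e_i=\frac{F_{ij}\,dy_j}{\mathcal D},\qquad P_i=F_i-rF_{ir},\qquad \theta_i=e_i-dP_i ,$$

and let $\omega$ be the area form of the unit two-sphere. We have

$$rJ=F_{jk}\,dy_j\wedge d\varphi^k+dy_1\wedge dy_2+d\varphi^1\wedge d\varphi^2,$$

and (1.1) implies $\partial_rP_i=\mathcal D_i$. Substitution in (3.2) gives

$$\begin{aligned}g_{j\bar k}dz^jd\bar z^k&=\frac1rF_{ij}D\varphi^iD\varphi^j+\frac h{\mathcal D}F_{ij}dy_idy_j,\\ F_{(4)}&=\big(dP_j\wedge d\varphi^j+dy_1\wedge dy_2+d\varphi^1\wedge d\varphi^2\big)\wedge\omega\\&=\big(D\varphi^1\wedge D\varphi^2-\theta_j\wedge D\varphi^j+\Xi\big)\wedge\omega,\end{aligned} \tag{3.5}$$

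where $\Xi=dy_1\wedge dy_2-dP_1\wedge dP_2+\theta_1\wedge\theta_2$.

Thus $\mathcal M_{ij}=F_{ij}/\sqrt{\mathcal D}$, which is the dilaton formula (1.2). We also read off $\mathcal A=H^{-1/3}\sqrt{\mathcal D}/r$ and $d\eta=\omega$. We give the dual circle period $4\pi$, so that it is the Hopf fibre of $\mathbb R^4$ and

$$d\vec u^{\,2}=\frac{dr^2}{r}+r\,(d\Omega_2^2+\eta^2).$$

The metric is then

$$\begin{aligned}ds_{10}^2&=\mathcal D^{1/4}\big(h^{-1/2}dx_{1,3}^2+h^{1/2}ds_6^2\big),\\ ds_6^2&=\frac{F_{ij}\,dy_idy_j}{\mathcal D}+d\vec u^{\,2}-\frac h{\mathcal D}\,(r\eta)^2 .\end{aligned} \tag{3.6}$$

### 3.2. The antisymmetric tensor fields

Equations (3.4) and (3.5) give $dB_j=d(\theta_j\wedge\eta)$, so

$$B_j=\Big(dF_{jr}-\frac h{\mathcal D}F_{jk}\,dy_k\Big)\wedge r\eta . \tag{3.7}$$

Expanding $\Xi$ and using $\mathcal D=1+rh$, one finds

$$\Xi=\frac{r^2h_r}{\mathcal D}\,dy_1\wedge dy_2-r\,\epsilon_{ij}h_i\,dr\wedge e_j .$$

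The volume form of $ds_6^2$ is $(r/\mathcal D)\,dr\wedge dy_1\wedge dy_2\wedge\omega\wedge\eta$. It follows that $\Xi\wedge\omega\wedge\eta=*_6dh$. With a suitable orientation of the brane,

$$F_{(5)}=(1+*)*_6dh=(1+*)\,d(h^{-1})\wedge{\rm vol}_{1,3}. \tag{3.8}$$

The form $r\eta=\frac12(u_1du_2-u_2du_1+u_3du_4-u_4du_3)$ is smooth on $\mathbb R^4$. The fields of a flow potential therefore extend smoothly across $r=0$ outside $S$.

As a check, let $F$ depend on $y$ only through $v=|y|$, and put $c=F_v/v$ and $u=|\vec u|$. Applying $v^{-1}\partial_v$ to (1.1) gives

$$\partial_u\Big(\frac{v^3}{u}\,c_u\Big)+\partial_v\Big(\frac{v^3}{u}\,c\,c_v\Big)=0 .$$

This is the equation of [7], and (3.6) becomes the metric of that paper up to constant rescalings.

### 3.3. Brane probes

By (3.6) and (3.8), a D3-brane has kinetic metric $\sqrt{\mathcal D}\,ds_6^2$ and potential

$$\frac{\sqrt{\mathcal D}-1}{h}=\frac{r}{1+\sqrt{\mathcal D}} .$$

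The potential vanishes only at $r=0$. Near that plane it equals $\frac12m^2|\vec u|^2$ to leading order, with $m=\frac12$.

On the plane $\mathcal D=1$. Equations (1.2) and (2.4) then give

$$\tau=U_{12}+iU_{11},\qquad f_{ij}\,dy_idy_j={\rm Im}\,\tau\,|da|^2 .$$

In view of (2.2), part (iii) of the theorem follows from part (i).

## 4. Flows in closed form

We look for solutions in which $F_r$ is constant on a family of quadrics, an idea used in [15] for the Toda equation. Fix $\kappa\ge0$ and $t_0\ge\beta+\kappa$. For $t>t_0$ define

$$b_{1,2}=\frac{t-\beta\pm\kappa}{\sqrt t},\qquad \lambda_i=1+\frac{2\beta}{\sqrt t\,b_i},$$

$$n(t)=\frac14\Big[t-2\beta\log t+\frac{\kappa^2-\beta^2}{t}\Big]_{t_0}^{t},\qquad s(t)=\int_t^\infty\frac{\beta\,dt'}{t'\,n(t')} .$$

These functions obey

$$\begin{gathered}\lambda_i'=-\frac{2\beta}{tb_i^2},\qquad \lambda_1\lambda_2-1=\frac{4\beta}{b_1b_2},\qquad n'=\frac{b_1b_2}{4t},\\ 2tb_1'=\lambda_2b_2,\qquad 2tb_2'=\lambda_1b_1 .\end{gathered} \tag{4.1}$$

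We claim that the following is a flow potential:

$$F(y,r)=\inf_{t>t_0}\Big[\tfrac12\big(\lambda_1y_1^2+\lambda_2y_2^2\big)+\beta\log t+r\,s\Big]. \tag{4.2}$$

The $t$-derivative of the bracket is $(\beta/t)(1-Q)$, where

$$Q=\frac{y_1^2}{b_1^2}+\frac{y_2^2}{b_2^2}+\frac rn .$$

For $r>0$, $Q$ decreases from $\infty$ to $0$. There is therefore a unique minimum, at $Q=1$. Put

$$\Sigma=-\partial_tQ=\sum_i\frac{2b_i'y_i^2}{b_i^3}+\frac{rn'}{n^2}>0 .$$

Implicit differentiation gives

$$h=\frac{\beta}{t\Sigma n^2},\qquad F_{ir}=-\frac{2\beta\,y_i}{t\Sigma\,nb_i^2},\qquad F_{ij}=\lambda_i\delta_{ij}-\frac{4\beta}{t\Sigma}\,\frac{y_iy_j}{b_i^2b_j^2}. \tag{4.3}$$

Equation (1.1) thus becomes

$$(\lambda_1\lambda_2-1)\,\Sigma=\frac\beta t\Big(\frac{4\lambda_2y_1^2}{b_1^4}+\frac{4\lambda_1y_2^2}{b_2^4}+\frac r{n^2}\Big).$$

The coefficients of $y_1^2$, $y_2^2$ and $r$ agree separately by (4.1). Since $h>0$, we have $\mathcal D>1$. The matrix $F_{ij}$ has positive determinant and differs from a positive matrix by a term of rank one, so it is positive.

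The minimizer $t$ extends continuously to $r=0$. It equals $t_0$ on the filled, possibly degenerate, ellipse $S$ with semi-axes $b_i(t_0)$, and it is smooth elsewhere. At the minimum,

$$(\lambda_i-1)\,y_i^2\le\frac{2\beta b_i}{\sqrt t},\qquad rs\le ns .$$

Both right sides are bounded, and $ns\to0$ as $t\to t_0$. Moreover $t/(1+R^2)$ is bounded above and below. Hence $F$ is continuous and satisfies (1.3), which proves the claim.

The integral $s$ does not appear in (4.3). All the ten-dimensional fields are therefore elementary in the coordinates

$$y_1=b_1\sin\theta\cos\phi,\qquad y_2=b_2\sin\theta\sin\phi,\qquad r=n\cos^2\theta .$$

For $\kappa=0$, put $c=(t+\beta)/(t-\beta)$ and $\rho^6=4n/b_1^2$. Then

$$\rho^6=c+(c^2-1)\Big[\gamma+\tfrac12\log\frac{c-1}{c+1}\Big],$$

with $\gamma=0$ for $t_0=\beta$ and $\gamma<0$ for $t_0>\beta$. The eigenvalues of $F_{ij}$ are $c$ and $X_2/X_1$, where

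$$X_1=\cos^2\theta+c\rho^6\sin^2\theta,\qquad X_2=c\cos^2\theta+\rho^6\sin^2\theta .$$

These are the flows of [1] with $\gamma\le0$.

To identify the general vacuum, first take $t_0>\beta+\kappa$. Then $f=F(\cdot,0)$ has a Lipschitz gradient and is quadratic on $S$. By (2.4), $\mu$ is uniform inside the ellipse

$$a=\zeta+\frac{\beta+\kappa}{\zeta},\qquad|\zeta|^2=t_0 . \tag{4.4}$$

Rotating the $y$-plane by an angle $\delta$ gives another flow potential, and replaces $\kappa$ by $\kappa e^{-2i\delta}$ in (4.4).

Every centred ellipse has the form (4.4) for some $t_0$ and some complex $\kappa$. Its uniform measure of mass $4\pi\beta$ has Cauchy transform $4\pi\beta/\zeta$, so

$$\tau=i\,\frac{\zeta^2-\kappa+\beta}{\zeta^2-\kappa-\beta}. \tag{4.5}$$

The imaginary part is non-negative throughout $|\zeta|^2>t_0$ exactly when $t_0\ge\beta+|\kappa|$. Our family therefore contains every admissible uniform ellipse, up to translation.

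For real $\kappa\ge0$ and $t_0\to\beta+\kappa$, the ellipse collapses to a Wigner semicircle of radius $2\sqrt{\beta+\kappa}$. The enhançon found in [5] is the narrowest of these.

## 5. The complete solution

Fix an admissible $\mu$. Let $F_*$ be the potential (4.2) with the same $\beta$, and with $\kappa=0$ and $t_0=2\beta$. By (c), there is a constant $C_0$ such that $|f-F_*(\cdot,0)|\le C_0$.

### 5.1. Solving the equation

Consider the transform

$$\Phi(p,r)=\max_y\,[\,p\cdot y-F(y,r)\,]+r\log r . \tag{5.1}$$

The $p$-block of its Hessian is the inverse of $F_{ij}$, and the Schur complement of that block is $1/r-F_{rr}$. Equation (1.1) with $F_{ij}>0$ is therefore equivalent to

$$\det D^2_{(p,r)}\Phi=\frac1r,\qquad\Phi\ \text{convex}. \tag{5.2}$$

Let $\Phi_*$ be the transform of $F_*$, and let $f^*$ be the Legendre transform of $f$. We solve (5.2) by Perron's method for Alexandrov solutions [16]. Consider the continuous convex functions $W$ on $r\ge0$ such that

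$$\det D^2W\ge\frac1r,\qquad W(\cdot,0)\le f^*,\qquad W\le\Phi_*+C_0 .$$

This class contains $\Phi_*-C_0$ and is closed under maxima. By the comparison principle, it is also closed under replacing $W$ in an interior ball by the solution with the same boundary values. Monge-Ampère measures converge under locally uniform limits, so the supremum $\Phi$ of the class solves (5.2). It satisfies $|\Phi-\Phi_*|\le C_0$.

We next check the boundary values. For $r\le1$, convexity gives the upper bound

$$\Phi(p,r)\le(1-r)f^*(p)+r\,\big(\Phi_*(p,1)+C_0\big).$$

For the lower bound, let $\ell$ be an affine function supporting $f^*$ at $p_0$, and take $\epsilon>0$. The function

$$W_0=\ell-\epsilon+\tfrac\delta2|p-p_0|^2+\delta^{-2}\,r\log r-Ar$$

solves (5.2). Since $f^*\sim\frac12|p|^2$, it lies strictly below $f^*$ at $r=0$ if $\delta$ is small. If $A$ is then large, it lies below $\Phi_*+C_0$ for $r\le1$, and strictly below $\Phi_*-C_0$ at $r=1$. So $\max(W_0,\Phi_*-C_0)$, continued as $\Phi_*-C_0$ for $r>1$, belongs to the class. As $\epsilon$ is arbitrary, $\Phi$ attains the boundary value $f^*$ continuously.

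For interior smoothness we use two results of Caffarelli [17,16]. Suppose that $\det D^2\Phi$ is locally bounded between positive constants. Then the contact set of $\Phi$ with a supporting plane is either a single point or has no extreme point in the open domain. Also, a strictly convex solution with smooth positive right side is smooth.

In our case

$$\Phi=\tfrac12|p|^2+r\log r+O\big(\log(2+|p|^2+r)\big)$$

grows faster than linearly, so every contact set is compact. If one of them had more than one point, all its extreme points would lie in $r=0$, and hence so would the whole set. Thus $\Phi$ is strictly convex and smooth for $r>0$.

Inverting (5.1) gives a solution $F$ of (1.1) that is smooth for $r>0$, with $F_{ij}>0$. It attains the boundary value $f$ continuously and satisfies $|F-F_*|\le C_0$, which implies (1.3).

### 5.2. Uniqueness and positivity

Call a continuous function $V$ a *subsolution* if every smooth $G$ touching it from above at a point with $r>0$ satisfies $rG_{rr}+\det G_{ij}\ge1$ there. Any smooth solution that is convex in $y$ is a subsolution. We need the following comparison principle.

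*If $V$ is a subsolution, $V(\cdot,0)\le f$, and $V-F_*$ is bounded above, then $V\le F$.*

To prove it, take $0<\epsilon<1$ and $\delta>0$, put $k=1+\epsilon$, and set

$$G=kF(y,kr)-3\epsilon\,r\log r+\delta r .$$

Then $rG_{rr}+\det G_{ij}=k^2-3\epsilon<1$, so $V-G$ has no interior maximum. On a slab $0\le r\le T$ it tends to $-\infty$ as $|y|\to\infty$. At $r=0$ it is at most $-\epsilon\min f$. At $r=T$ it is at most $C+3\epsilon T\log T-\delta T$, where $C$ is independent of $\epsilon$ and $T$ by (1.3). Fix any $T>C/\delta$ and let $\epsilon\to0$. This gives $V\le F+\delta r$ on the slab. Letting $T\to\infty$ and then $\delta\to0$ proves the principle.

Uniqueness follows at once.

We now show that $h\ge0$, using the envelope method of [18]. Let $\hat F(y,\cdot)$ be the concave envelope of $F(y,\cdot)$ in $r$. Since $F_*$ is concave in $r$, we have $F\le\hat F\le F_*+C_0$.

The envelope is a supremum of averages of $F$ over values of $r$, so it is convex in $y$. Being also concave in $r$, it is continuous for $r>0$. For $y$ near any $y_0$ and for all $r$, we have $F\le f(y_0)+\epsilon+C_\epsilon r$. Hence $\hat F$ attains the boundary value $f$ continuously.

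We claim that $\hat F$ is a subsolution. Let $G$ touch it from above at $(y_0,r_0)$. If $\hat F=F$ there, then $G$ touches $F$ and the required inequality holds.

Otherwise $\hat F(y_0,\cdot)$ is affine on an interval $[r_1,r_2]$ around $r_0$, and equals $F$ at its ends. The interval is bounded because $\hat F$ grows logarithmically. In particular $G_{rr}\ge0$. Write $r_0=\vartheta r_1+(1-\vartheta)r_2$. The function

$$\vartheta^{-1}\big[G(\cdot,r_0)-(1-\vartheta)F(\cdot,r_2)\big]$$

touches $F(\cdot,r_1)$ from above at $y_0$. Call its Hessian $M_1$, and put $M_2=F_{ij}(y_0,r_2)$.

At an endpoint with $r_i>0$, an affine function touches $F(y_0,\cdot)$ from above, so $F_{rr}\le0$ and $\mathcal D\ge1$. If $r_1=0$ we use property (a) instead. In either case $M_1$ and $M_2$ are positive with determinant at least $1$. Minkowski's determinant inequality then gives

$$\det G_{ij}=\det\big(\vartheta M_1+(1-\vartheta)M_2\big)\ge1 .$$

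This proves the claim. By comparison $\hat F=F$, so $h\ge0$ and $\mathcal D\ge1$.

Using only what has been shown so far, we prove in the appendix that $F$ is smooth on $\mathbb R^6\setminus S$.

To obtain strict positivity, let $C^{ij}$ be the cofactor matrix of $F_{ij}$, and put $\mathcal L=r\partial_r^2+C^{ij}\partial_i\partial_j$. Differentiating $\mathcal D$ twice in $r$ and using (1.1) gives

$$\mathcal L\,\mathcal D=2r\det F_{ijr}\le\frac{r\,\mathcal D_r^2}{2\mathcal D}.$$

The inequality holds because the matrix $(F_{ij})^{-1}(F_{ijr})$ has real eigenvalues with sum $\mathcal D_r/\mathcal D$. It implies $\mathcal L\sqrt{\mathcal D}\le0$, or equivalently

$$\big(\Delta_u+C^{ij}\partial_i\partial_j\big)\,q\le0,\qquad q=\frac{\sqrt{\mathcal D}-1}{r}=\frac h{1+\sqrt{\mathcal D}} . \tag{5.3}$$

By the strong minimum principle on $\mathbb R^6\setminus S$, either $q>0$ or $q\equiv0$. In the second case $F$ would be affine in $r$, contrary to (1.3). Thus $h>0$, and $F$ is a flow potential.

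### 5.3. Necessity of the bound

Conversely, let $F$ be any flow potential, and define

$$U^{(r)}(a)=\max_{y_1}\,[\,a_1y_1-F(y_1,-a_2,r)\,].$$

For $r>0$ this function is smooth and convex in $a_1$, and $\Delta U^{(r)}=(1-\mathcal D)/F_{11}<0$. Its locally uniform limit $U^{(0)}$ is therefore continuous, convex in $a_1$ and superharmonic. It is harmonic for large $|a|$, because $\mathcal D=1$ at $r=0$ outside $S$.

It follows that $\mu=-\Delta U^{(0)}$ is a positive measure of compact support. By (1.3),

$$U^{(0)}=\tfrac12{\rm Re}\,a^2-\beta\log|a|^2+O(1)$$

at infinity. Liouville's theorem then shows that $\mu$ has mass $4\pi\beta$ and that $U^{(0)}$ differs from the $U$ of (1.4) by a constant. So $\mu$ is admissible, and inverting the transform gives $F(\cdot,0)=f$ up to that constant. This completes part (i).

### 5.4. Asymptotic behaviour of the solution

In the ultraviolet, the appendix shows that

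$$F=\tfrac12|y|^2+\beta\log R^2+o(1), \tag{5.4}$$

and that each derivative of the remainder on $\mathbb R^6$ gains a power of $1/R$. Hence $h\simeq16\beta/R^4$, $ds_6^2$ becomes flat, and $\tau\to i$. The geometry approaches $AdS_5\times S^5$ with

$$L^4=16\beta=4\pi\alpha'^2N .$$

The leading two-form fields depend only on $\beta$. They therefore describe the same mass deformation as the flows of [1].

In the infrared, take a large ball containing $S$, and let $q_0>0$ be the minimum of $q$ on its boundary. The function $\sqrt{\mathcal D}-1-q_0r$ is a supersolution of $\mathcal L$. It is non-negative on the sphere, and its lower limit as $r\to0$ is non-negative. The minimum principle gives $q\ge q_0$ in the ball, and so

$$g_{00}^2=\frac{\sqrt{\mathcal D}}h\le\frac1{q_0}.$$

Thus the singularities satisfy the weak form of the criterion of Maldacena and Núñez [19]. Together with section 3, this proves parts (ii) and (iii).

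## 6. Conclusions

The one-parameter family of [1] extends to a family labelled by an arbitrary admissible eigenvalue distribution. Throughout each geometry the dilaton matrix is the normalized Hessian $F_{ij}/\sqrt{\mathcal D}$. One-loop field theory fixes $F$ on a plane, and a Monge-Ampère Dirichlet problem determines it everywhere else. This carries out the programme proposed in [5].

Within this class of backgrounds the bound on the distribution is sharp. For smooth densities, a flow potential exists exactly when the one-loop kinetic form (2.3) is non-negative.

Three limitations remain. For a general distribution, $F$ is obtained from Perron's construction and not from a closed formula. We have not shown that every IIB background with the same symmetries has the form (3.6). Finally, we have not classified the singularities on $S$, where the branes lie and supergravity need not be valid.

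## Appendix A. Regularity at $r=0$ and at infinity

Here $F$ is the solution of section 5.1, which is concave in $r$ by section 5.2. Equation (1.1) is invariant under unimodular affine maps of $y$, under the addition of affine functions, and under the scaling

$$F^\sigma(y,r)=\sigma^{-2}F(\sigma y,\sigma^2r).$$

We study the function $v=(F-f)/r$ on $\mathbb R^6$.

### A.1. A barrier

Suppose that on a unit disc $f$ is smooth, with $\det f_{ij}=1$ and $\frac12\le f_{ij}\le2$. Suppose also that $|F-f|\le\epsilon$ over this disc for $r\le r_0$, where $\epsilon\le1/320$ and $r_0\le10^{-5}$. We claim that over the concentric disc of radius $\frac12$,

$$|v|\le\frac{32\,\epsilon}{r_0}\qquad\text{for }r\le r_0 . \tag{A.1}$$

Let $d$ be the distance in $y$ from a point of the smaller disc. On the cylinder $d\le\frac12$, $r\le r_0$, put

$$w=16\epsilon\,\big[d^4+d^2\sqrt r+(2r-r^{3/2})/r_0\big].$$

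Then $w\ge|F-f|$ on the boundary of the cylinder, and

$$\|w_{ij}\|\le16\epsilon\,(12d^2+2\sqrt r)\le\tfrac14 .$$

So $f\pm w$ are convex in $y$. For $r>0$,

$$|\det(f_{ij}\pm w_{ij})-1|\le5\|w_{ij}\|<16\epsilon\Big(\frac{d^2}{4\sqrt r}+\frac{3\sqrt r}{4r_0}\Big)=-rw_{rr}.$$

Thus $f+w$ is a strict supersolution and $f-w$ is a strict subsolution. The maximum principle gives $|F-f|\le w$, and setting $d=0$ gives (A.1).

### A.2. Continuity

Take a point of the plane outside $S$. By the invariances, we may assume that it is the origin and that $f=\frac12|y|^2+O(|y|^3)$. Continuity of $F$ and (A.1) show that $v$ is bounded nearby. By concavity, $v(0,r)$ is monotone, so it has a limit $v_0$ as $r\to0$.

Now let $\sigma\to0$. The functions $F^\sigma$ are convex in $y$ and concave in $r$. They satisfy $|F^\sigma-f^\sigma|\le Cr$ on sets that exhaust the half-space. Every sequence therefore has a subsequence converging locally uniformly on $r\ge0$ to some $F^0$.

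We have $\Delta_yF^\sigma\ge2\sqrt{\mathcal D}\ge2$. For each $r$, the function $F^0-\frac12|y|^2$ is thus bounded and subharmonic on $\mathbb R^2$, and hence constant. Its value at $y=0$ is $v_0r$.

It follows that $F^\sigma-v_0r-f^\sigma\to0$ locally uniformly. Applying (A.1) to $F^\sigma-v_0r$ shows that $v\to v_0$ at the origin. So $v$ is continuous on $\mathbb R^6$ near every point of the plane outside $S$.

### A.3. Smoothness

For $\vec u\ne0$, equation (1.1) reads

$$\mathcal N[v]\equiv\Delta_uv+\frac{\det(f_{ij}+rv_{ij})-1}{r}=\Delta_uv+{\rm cof}(f)^{ij}v_{ij}+\tfrac14|\vec u|^2\det v_{ij}=0 . \tag{A.2}$$

Where $f_{ij}+rv_{ij}$ is not positive, we redefine its determinant as the product of the positive parts of its eigenvalues. This does not affect our solution. The operator is then continuous and non-decreasing in $D^2v$, and it vanishes at $D^2v=0$. Near $D^2v=0$ it is smooth and uniformly elliptic, including at $\vec u=0$.

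The function $v$ is a viscosity solution across $\vec u=0$. Indeed, let $G$ touch it strictly from above at such a point. As $\delta\to0^+$, the function $v-\delta|\vec u|^{-2}-G$ has local maxima with $\vec u\neq0$ that approach this point. Since $|\vec u|^{-2}$ is harmonic and independent of $y$, at these maxima

$$\mathcal N[G]\ge\mathcal N\big[v-\delta|\vec u|^{-2}\big]=0 .$$

The inequality passes to the limit. The argument for functions touching from below is the same.

We now use Savin's theorem [20]. For an operator with the properties just listed, a viscosity solution on a ball with sufficiently small supremum norm is $C^{2,\alpha}$ on the half ball, with any prescribed small norm. The threshold depends only on that norm and on the ellipticity and smoothness bounds of the operator.

By A.2, the theorem applies to $v-v_0$ after rescaling. Schauder estimates then make $v$ smooth. Since (A.2) can be written in the linear form

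$$\Delta_uv+{\rm cof}\big(f+\tfrac r2v\big)^{ij}v_{ij}=0,$$

they also give, on a smaller ball,

$$\|v-v_0\|_{C^k}\le C_k\sup|v-v_0| . \tag{A.3}$$

This holds for any constant $v_0$ for which the supremum is small.

A smooth, rotationally invariant function of $\vec u$ is a smooth function of $r$. Hence $F=f+rv$ is smooth up to $r=0$ outside $S$.

### A.4. The limit $R\to\infty$

For large $\sigma$, write

$$F^\sigma=\tfrac12|y|^2+\sigma^{-2}\big(g^\sigma+\beta\log\sigma^2\big).$$

By (1.3), $|g^\sigma-\beta\log R^2|\le C$ for $R\ge1/\sigma$. By (c), $g^\sigma(y,0)\to\beta\log|y|^2$ smoothly for $y\ne0$.

Near a point with $r=0$ and $y\neq0$, estimates (A.1) and (A.3) show that $(F^\sigma-f^\sigma)/r$ is $O(\sigma^{-2})$ with all its derivatives. Near a point with $r>0$, estimate (A.3) applies directly, with $\frac12|y|^2+\sigma^{-2}\beta\log\sigma^2$ in place of $f$. So the $g^\sigma$ are bounded in every $C^k$ on compact subsets of $\mathbb R^6\setminus\{0\}$.

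Any subsequential limit $g$ solves the linearized equation

$$rg_{rr}+\Delta_yg=0,$$

and so does $\beta\log R^2$. The two functions agree at $r=0$. Therefore $(g-\beta\log R^2)/r$ is smooth and harmonic on $\mathbb R^6\setminus\{0\}$, and is bounded by $C/|\vec u|^2$.

The mean value property on balls of radius $R/2$ improves this bound to $C'/R^2$. In six dimensions such a singularity at the origin is removable, and Liouville's theorem shows that the function vanishes. Thus $g^\sigma\to\beta\log R^2$ with all derivatives, which is (5.4).
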